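\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Cohomology of simple current conformal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple finite-dimensional complex Lie algebra $\g$, the current algebra
$\g[t]$ has the same cohomology as $\g$, and this determines the cohomology of
the conformal algebra $\Cur\g$. We find all simple finite-dimensional Lie
superalgebras with this property. They are the superalgebras with a nonzero
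Killing form and the superalgebras $W(n)$ of derivations of Grassmann algebras.
For every other simple $\g$, the dimension of the weight $m$ part of the
cohomology of $\g[t]$ is at least the number of partitions of $m$ into parts
congruent to $\pm1$ modulo~$5$. This yields a classification of finite simple
current conformal superalgebras with finite-dimensional cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal superalgebras \cite{Kac1998} give an algebraic description of the
commutation relations between chiral fields. Their cohomology theory is due to
Bakalov, Kac, and Voronov \cite{BKV}. It uses two complexes. The {\em basic}
complex is the Gelfand--Fuks complex of the annihilation algebra, and the
{\em reduced} complex is a quotient of it, responsible for extensions and
deformations.

By \cite{DK}, a finite simple Lie conformal algebra is either the Virasoro
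algebra or the current algebra $\Cur\g$ over a simple Lie algebra $\g$.
The cohomology of both was computed in \cite{BKV}. For currents with trivial
coefficients, the answer is
\begin{equation}\label{eq:Classical}
H^q(\g[t])\simeq H^q(\g),\qquad
H^q(\Cur\g)\simeq H^q(\g)\oplus H^{q+1}(\g),\qquad q\ge 0.
\end{equation}
The first isomorphism goes back to Garland and Lepowsky \cite{GL} and
Feigin \cite{Fe}, and it implies the second one.

Finite simple Lie conformal superalgebras were classified in \cite{FK}. The list
contains $\Cur\g$ for every simple finite-dimensional Lie superalgebra $\g$
\cite{Kac1977}. The cohomology of many of these $\g$ is known from the work of
Fuks and Leites \cite{FL,Fuks} and Gruson \cite{Gr}. For current superalgebras,
the results known to us concern low degrees, such as the description of central
extensions in \cite{IK}. They show that \eqref{eq:Classical} may fail, for
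example, when $\g=\mathfrak{psl}(n|n)$.

Our purpose is to decide for which simple Lie superalgebras
\eqref{eq:Classical} holds. The classical proof uses the Casimir operator, and
it carries over when the Killing form is nondegenerate. There remain nine series
with zero Killing form. It turns out that \eqref{eq:Classical} holds for exactly
one of them, the series $W(n)$. Since no Casimir operator is available here,
we stratify the cochain complex by the order of vanishing of an odd current and
treat each stratum separately. For the other eight series, we map the algebra of
cocycles onto an algebra whose Hilbert series is known.

The main result of the paper is the following alternative
(Theorem~\ref{thm:Main}). If the Killing form of $\g$ is nonzero or
$\g\simeq W(n)$, then \eqref{eq:Classical} holds in all degrees. Otherwise, the
dimensions of the weight components of $H^\bullet(\g[t])$ are bounded from below
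by the Rogers--Ramanujan partition function, and $H^\bullet(\Cur\g)$ is
infinite-dimensional. In the latter case we prove only this bound and do not
compute the whole cohomology.

\section{Preliminaries in conformal superalgebras and their cohomology}

The base field is $\CC$, and $\g=\g_{\bar0}\oplus\g_{\bar1}$ is a
finite-dimensional Lie superalgebra. Commutators, derivations, exterior powers,
and tensor products obey the sign rule.

\begin{defn}[\cite{Kac1998}]
The {\em current conformal superalgebra} $\Cur\g$ is the free module
$\CC[\partial]\otimes\g$ with the $\lambda$-bracket
\[
[f(\partial)a\,{}_\lambda\,g(\partial)b]=f(-\lambda)g(\partial+\lambda)[a,b],
\quad f,g\in\CC[\partial],\ a,b\in\g .
\]
\end{defn}

Its annihilation superalgebra is $\g[t]=\g\otimes\CC[t]$. We write the complex
of continuous cochains of $\g[t]$ as follows. Fix a homogeneous basis
$\{e_\alpha\}$ of $\g$. Let $C$ be the free supercommutative algebra with
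generators $x_{\alpha,l}$, $l\ge0$, where the parity of $x_{\alpha,l}$ is
opposite to that of $e_\alpha$. The generator $x_{\alpha,l}$ has
{\em degree} $1$ and {\em weight}~$l$. Consider the odd element
\[
Q=\sum_{l\ge0}Q_lt^l\in(C\otimes\g)[[t]],\qquad
Q_l=\sum_\alpha x_{\alpha,l}\otimes e_\alpha .
\]
Derivations and homomorphisms of $C$ act on the coefficients of $Q$, and each of
them is determined by the image of $Q$. The differential is the odd derivation
$d$ such that
\begin{equation}\label{eq:MC}
dQ=-\tfrac12[Q,Q].
\end{equation}
It raises the degree by one and preserves the weight. The cohomology of $C$ is
denoted by
\[
H^\bullet(\g[t])=\bigoplus_{m\ge0}H_m,\qquad H_m=\bigoplus_{q\ge0}H^q_m,
\]
where $q$ is the degree and $m$ is the weight. Every space $H_m^q$ is
finite-dimensional, and
\begin{equation}\label{eq:LowWeights}
H^q_0=H^q(\g),\qquad H^q_1\simeq H^{q-1}(\g,\g^*).
\end{equation}

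Suppose $B$ is either $C$ or a localization of $C$ at some even generators.
For an even element $X\in(B\otimes\g)[[t]]$, let $\iota_X$ be the odd derivation
of $B$ with $\iota_XQ=X$. Then \eqref{eq:MC} gives
\begin{equation}\label{eq:Cartan}
[d,\iota_X]\,Q=dX+[Q,X].
\end{equation}
In particular, $L_h=[d,\iota_h]$ is the coadjoint action of $h\in\g_{\bar0}$.

Define even derivations $\partial$, $E$, $F$ of $C$ by
\[
\partial Q=Q',\qquad EQ=tQ',\qquad FQ=t^2Q',
\]
where the prime denotes the derivative in $t$. They commute with $d$. The
operator $E$ is multiplication by the weight, $\partial$ raises the weight by
one, $F$ lowers it by one, and $[F,\partial]=2E$.

A basic $q$-cochain of $\Cur\g$ with trivial coefficients is determined by a
linear map $\gamma:\g^{\otimes q}\to\CC[\lambda_1,\dots,\lambda_q]$ which is
skew-symmetric under simultaneous permutations of the arguments and the
variables. The rule
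\[
\gamma_{\lambda_1,\dots,\lambda_q}(a_1,\dots,a_q)
=\beta(a_1e^{\lambda_1t},\dots,a_qe^{\lambda_qt})
\]
identifies such maps with continuous cochains $\beta$ of $\g[t]$. Thus the basic
complex is $C$; see \cite[Section~6]{BKV}, where only signs have to be added in
the super case. Under this identification, $\partial$ becomes multiplication by
$\lambda_1+\dots+\lambda_q$.

\begin{defn}[\cite{BKV}]
The {\em (reduced) cohomology} $H^\bullet(\Cur\g)$ is the cohomology of the
complex $C/\partial C$.
\end{defn}

The map $\partial$ is injective on cochains of positive degree, and both
$\partial$ and $d$ vanish on constants. Hence there are exact sequences
\begin{equation}\label{eq:Reduced}
0\to H^q(\g[t])/\partial H^q(\g[t])\to H^q(\Cur\g)\to
\Ker\partial|_{H^{q+1}(\g[t])}\to0,\quad q\ge0 .
\end{equation}
If $H_m=0$ for all $m>0$, then $\partial$ acts as zero on the cohomology, so
\eqref{eq:Classical} holds.

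\begin{lem}\label{lem:Injective}
The map $\partial:H^q_m\to H^q_{m+1}$ is injective for $m>0$.
\end{lem}

\begin{proof}
Suppose $0\ne v\in H_m^q$ and $\partial v=0$. Induction on $j$ shows
\[
\partial F^jv=-j(2m-j+1)F^{j-1}v .
\]
Take the least $j$ with $F^jv=0$. Then $1\le j\le m+1$, so the right-hand side
is nonzero, a contradiction.
\end{proof}

\section{Superalgebras with a nondegenerate Killing form}

The proof in this section is that of Garland and Lepowsky \cite{GL}, adapted to
superalgebras.

\begin{prop}\label{prop:Killing}
If the Killing form $(a,b)=\str(\ad a\,\ad b)$ of $\g$ is nondegenerate, then
$H_m=0$ for all $m>0$.
\end{prop}

\begin{proof}
Let $\{e^\alpha\}$ be the basis of $\g$ with
$(e_\alpha,e^\beta)=\delta_{\alpha\beta}$. The Casimir element
$\Omega=\sum_\alpha e^\alpha e_\alpha$ is central in $U(\g)$. By the invariance
of the form,
\[
(\Omega a,b)=\sum_\alpha(e^\alpha,[[e_\alpha,a],b])=\str(\ad a\,\ad b),
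\]
so $\Omega$ acts on $\g$ as the identity.

Put $\mathfrak L=\g[t,t^{-1}]$, $\mathfrak p=\g[t^{-1}]$, $\n=t\g[t]$, and let
$t$ have weight one. On an $\mathfrak L$-module graded by nonnegative weights,
the Sugawara operator
\[
S=\Omega+2\sum_{k>0}\sum_\alpha(e^\alpha t^k)(e_\alpha t^{-k})
\]
is well defined and satisfies $[S,at^k]=k\,at^k$ for $a\in\g$, $k\in\mathbb Z$.
This is the Sugawara relation at level zero \cite[Section~5.7]{Kac1998}.
Let $Z$ act as $S-m$ on the component of weight $m$. Then $Z$ commutes with
$\mathfrak L$ and with all weight-preserving homomorphisms of such modules.

Apply this to the relative standard complex
\[
P_j=U(\mathfrak L)\otimes_{U(\mathfrak p)}\Lambda^j(\mathfrak L/\mathfrak p),
\quad j\ge0 .
\]
Since $\mathfrak L=\n\oplus\mathfrak p$, its restriction to $\n$ is the standard
free resolution $U(\n)\otimes\Lambda^\bullet\n$ of the trivial module. The chain
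map $Z$ is $U(\n)$-linear and lifts the zero endomorphism of $\CC$. Therefore,
it induces the zero map on the homology $H_\bullet(\n)$ of $P/\n P$. On this
quotient $S$ coincides with $\Omega$. Hence $\Omega$ acts as the scalar $m$ on
the weight $m$ component $H_j(\n)_m$.

The element $\Omega$ is central and annihilates the trivial module, so it
induces the zero map on the homology of $\g$ with any coefficients. Thus
$H_p(\g,H_j(\n)_m)=0$ for $m>0$ and all $p$, $j$. By the Hochschild--Serre
spectral sequence, $\g[t]$ has no homology of weight $m>0$. It remains to pass
to the dual spaces.
\end{proof}

\section{Currents over the superalgebra $W(n)$}

Let $\Lambda$ be the Grassmann algebra in $\xi_1,\dots,\xi_n$, $n\ge2$, and let
$\g=W(n)$ be the Lie superalgebra of its derivations. A basis of $\g$ consists
of the elements $\xi_I\partial_j$, where $\partial_j=\partial/\partial\xi_j$ and
$\xi_I$ is the ordered product of the $\xi_s$, $s\in I\subseteq\{1,\dots,n\}$.
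Denote the corresponding generators of $C$ by $x_{I,j,l}$. The parity of
$x_{I,j,l}$ is that of $|I|$.

The derivation $L_h$ with $h=\xi_s\partial_s$ is diagonal on monomials. Its
eigenvalue $\varepsilon_s$ is a grading of $C$ such that
\[
\varepsilon_s(x_{I,j,l})=\delta_{sj}-|I\cap\{s\}|,\quad s=1,\dots,n .
\]

Enumerate the generators with $I=\varnothing$ by setting
\[
z_{nl+j}=x_{\varnothing,j,l},\quad l\ge0,\ 1\le j\le n .
\]
They are even. Define
\[
M_0=C,\qquad K_r=M_{r-1}[z_r^{-1}],\qquad M_r=K_r/M_{r-1},\quad r\ge1 .
\]
This is the usual construction of a Cousin complex. A basis of $M_r$ is formed
by the Laurent monomials in which $z_1,\dots,z_r$ have negative exponents and all
other generators have nonnegative ones. In $K_r$, the exponent of $z_r$ is
arbitrary.

The space $K_r$ is the quotient of $C[z_1^{-1},\dots,z_r^{-1}]$ by the sum of
the subalgebras in which one of $z_1,\dots,z_{r-1}$ is not inverted. Hence all
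derivations of $C[z_r^{-1}]$ act on $K_r$, compatibly with commutators.
Similarly, all derivations of $C$ act on $M_r$. We obtain exact sequences of
complexes
\begin{equation}\label{eq:Cousin}
0\to M_{r-1}\to K_r\to M_r\to0
\end{equation}
which preserve the weight and all $\varepsilon_s$.

Call a monomial {\em balanced} if $\varepsilon_1=\dots=\varepsilon_n=0$ on it.
Since $L_h=[d,\iota_h]$, the cohomology of each complex in \eqref{eq:Cousin} is
that of the subcomplex spanned by balanced monomials.

For $k\ge1$, let $\nu_k$ be the weight minus
$k(\varepsilon_1+\dots+\varepsilon_n)$. It agrees with the weight on balanced
monomials, and
\begin{equation}\label{eq:Nu}
\nu_k(x_{I,j,l})=l+k(|I|-1).
\end{equation}
This number is negative precisely for the generators $z_1,\dots,z_{nk}$.

\begin{lem}\label{lem:Deep}
The complex $M_{nk}$, $k\ge1$, is acyclic in every weight $m<nk(k+1)/2$.
\end{lem}

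\begin{proof}
By \eqref{eq:Nu}, every basis monomial of $M_{nk}$ satisfies
\[
\nu_k\ge n\sum_{l=0}^{k-1}(k-l)=nk(k+1)/2 .
\]
Hence there are no balanced monomials of weight $m$.
\end{proof}

\begin{lem}\label{lem:Open}
If $1\le i\le n$, then $K_i$ is acyclic in every nonzero weight.
\end{lem}

\begin{proof}
Put $B=C[z_i^{-1}]$ and $R=(B\otimes\Lambda)[[t]]$. The Lie superalgebra
$(B\otimes\g)[[t]]$ consists of the derivations $\sum_jf_j\partial_j$ of $R$
with $f_j\in R$, so it is an $R$-module. Let $d$ act on $R$ through $B$, and set
$D=d+Q$. This is an odd derivation of $R$, and \eqref{eq:MC} means that $D^2=0$.
The right-hand side of \eqref{eq:Cartan} equals $[D,X]$.

The even element
\[
g=D\xi_i=\sum_{I,l}x_{I,i,l}\,\xi_I\,t^l
\]
is invertible in $R$, since its constant term in $t$ is the sum of $z_i$ and a
nilpotent element. Moreover, $Dg=0$. Hence the odd element $\eta=g^{-1}\xi_i$
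satisfies $D\eta=1$.

Differentiating \eqref{eq:MC} with respect to $t$, we obtain $[D,tQ']=0$. For the
even element $X=\eta\,tQ'$ it follows that
\[
[D,X]=(D\eta)\,tQ'-\eta\,[D,tQ']=tQ'=EQ .
\]
By \eqref{eq:Cartan}, $[d,\iota_X]=E$ as derivations of $B$. The same relation
holds on $K_i$, so the weight operator acts as zero on its cohomology.
\end{proof}

In the next proof we isolate the part of $d$ given by the action of an odd
element of square zero. The use of such elements in the cohomology and
representation theory of Lie superalgebras goes back to \cite{Gr} and \cite{DS}.

\begin{lem}\label{lem:Strata}
If $r>n$, then $K_r$ is acyclic.
\end{lem}

\begin{proof}
Write $r=nk+i$, where $k\ge1$ and $1\le i\le n$, and put
$z=z_r=x_{\varnothing,i,k}$. Fix an integer $m$. Let $K\subseteq K_r$ be the
subcomplex spanned by balanced monomials of weight $m$.

First, $\dim K<\infty$. Indeed, a basis monomial of $K$ has $\nu_k=m$, and the
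power of each generator in it makes a nonnegative contribution to $\nu_k$. Only
finitely many generators have $\nu_k\le m$. Thus there are finitely many choices
for the exponents of the generators with $\nu_k\ne0$. The generators with
$\nu_k=0$ are the odd elements $x_{\{s\},j,0}$ and the even elements
$x_{\varnothing,j,k}$. The former have exponent $0$ or $1$. The exponents of the
latter are then determined by $\varepsilon_1=\dots=\varepsilon_n=0$.

Define the {\em height} of a monomial as the sum of the exponents of all
generators other than $z$. Write $Q=z\,t^k\partial_i+\widetilde Q$. Since
$[\partial_i,\partial_i]=0$, we have
\[
dQ=-z\,t^k[\partial_i,\widetilde Q]-\tfrac12[\widetilde Q,\widetilde Q].
\]
Therefore, $d$ is the sum of a derivation $d_0$ that preserves the height and of
terms that raise it. The relation
$[\partial_i,\xi_I\partial_j]=\partial_i(\xi_I)\partial_j$ shows that
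\begin{equation}\label{eq:Pairs}
d_0\,x_{I,j,l+k}=\pm z\,x_{I\cup\{i\},j,l},
\qquad i\notin I,\ l\ge0,\ (I,j,l)\ne(\varnothing,i,0),
\end{equation}
and that $d_0$ vanishes on all other generators. The height filtration on $K$ is
finite, so it is enough to prove that $(K,d_0)$ is acyclic.

Relations \eqref{eq:Pairs} arrange generators into disjoint pairs $(u,v)$ with
$d_0u=\pm zv$. The generators left unpaired are
\begin{equation}\label{eq:Unpaired}
z,\qquad x_{\{i\},i,0},\qquad x_{I,j,l}\quad(i\notin I,\ l<k).
\end{equation}
After replacing each $v$ by $\pm zv$, the complex $(K_r,d_0)$ becomes a tensor
product of complexes attached to the pairs and of a space with zero differential
attached to \eqref{eq:Unpaired}. The infinite product is the union of finite
ones, so the K\"unneth formula applies.

If the exponents of $u$ in $K_r$ are nonnegative, then the complex of the pair
is the polynomial de Rham complex or the Koszul complex in one variable. Its
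cohomology is spanned by $1$. The remaining pairs are
$(u,v)=(x_{\varnothing,j,k},x_{\{i\},j,0})$ with $j<i$. Their complexes have the
form $u^{-1}\CC[u^{-1}]\to u^{-1}\CC[u^{-1}]\,d_0u$, with cohomology spanned by
$u^{-1}d_0u$. Hence the cohomology of $(K_r,d_0)$ is spanned by the classes of
\begin{equation}\label{eq:Classes}
w\prod_{j<i}x_{\varnothing,j,k}^{-1}\,x_{\{i\},j,0},
\end{equation}
where $w$ is a Laurent monomial in the generators \eqref{eq:Unpaired} with
exponents allowed in~$K_r$.

Consider the grading $\varepsilon'=\sum_{s\ne i}\varepsilon_s$. It vanishes on
$z$, on $x_{\{i\},i,0}$, and on each factor
$x_{\varnothing,j,k}^{-1}x_{\{i\},j,0}$. For $i\notin I$ we have
$\varepsilon'(x_{I,j,l})=1-\delta_{ij}-|I|$. If $I\ne\varnothing$, this number is
at most zero, and the exponent of $x_{I,j,l}$ in $w$ is nonnegative. If
$I=\varnothing$ and $j=i$, it is zero. Finally, each of the $(n-1)k$ generators
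$x_{\varnothing,j,l}$ with $j\ne i$, $l<k$ has $\varepsilon'=1$ and a negative
exponent in $w$. Consequently,
\[
\varepsilon'\le-(n-1)k<0
\]
on all monomials \eqref{eq:Classes}. The differential $d_0$ preserves the weight
and all $\varepsilon_s$, so $K$ is a direct summand of $(K_r,d_0)$. Since
$\varepsilon'=0$ on $K$, this summand is acyclic.
\end{proof}

\begin{thm}\label{thm:W}
If $\g=W(n)$, $n\ge2$, then $H_m=0$ for all $m>0$.
\end{thm}

\begin{proof}
Fix $m>0$. By Lemmas \ref{lem:Open} and \ref{lem:Strata}, all $K_r$ are acyclic
in weight $m$. The sequences \eqref{eq:Cousin} give
$H^q_m\simeq H^{q-r}(M_r)_m$ for every $r\ge0$. For $r=nk$ with $k$ large, the
right-hand side is zero by Lemma~\ref{lem:Deep}.
\end{proof}

\section{Cohomology classes of positive weight}

Denote by $\rho(m)$ the number of partitions of $m$ in which any two parts differ
by at least $2$. By the first Rogers--Ramanujan identity,
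\begin{equation}\label{eq:RR}
\sum_{m\ge0}\rho(m)s^m=\prod_{j\ge0}\frac1{(1-s^{5j+1})(1-s^{5j+4})}.
\end{equation}

Let $a\in\g_{\bar1}$, and let $b\in\g$ be homogeneous. Take supercommuting
variables $\theta_1,\theta_2,\dots$ of parity opposite to that of $b$, where
$\theta_k$ has weight $k$. Put $\theta(t)=\sum_{k\ge1}\theta_kt^k$. Let
$A=\bigoplus_mA_m$ be the quotient of the free supercommutative algebra in these
variables by the ideal generated by the coefficients of $\theta(t)^2$.

If the $\theta_k$ are even, then the Hilbert series of $A$ is \eqref{eq:RR}; see
\cite{BMS}. If they are odd, then $A$ is an exterior algebra, and $\dim A_m$ is
the number of partitions of $m$ into distinct parts. In both cases,
\begin{equation}\label{eq:DimA}
\dim A_m\ge\rho(m).
\end{equation}
Define a weight-preserving homomorphism of superalgebras
\[
\pi:C\to A,\qquad \pi(Q)=a+\theta(t)b .
\]

\begin{defn}\label{defn:Triple}
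Let $\varphi\in C$ be a cochain of weight one. The triple $(a,b,\varphi)$ is
called {\em detecting} if the following conditions hold for $h=\frac12[a,a]$:
\begin{itemize}
\item[(D1)] $[a,b]=0$, and $\ad h$ is diagonalizable;
\item[(D2)] $d\varphi=0$ and $\iota_h\varphi=0$;
\item[(D3)] $\pi(\varphi)=\gamma\theta_1$ for a nonzero scalar $\gamma$.
\end{itemize}
\end{defn}

The following proof uses the equivariant differential $d+\iota_h$, familiar from
\cite{Wi}.

\begin{prop}\label{prop:Bound}
If $\g$ has a detecting triple, then $\dim H_m\ge\rho(m)$ for all $m\ge0$.
\end{prop}

\begin{proof}
The operator $L_h$ is diagonalizable and commutes with $d$ and $\iota_h$. Let
$N$ be the weight $m$ part of its kernel. Since $L_h=[d,\iota_h]$, the cohomology
of $(N,d)$ is $H_m$. Put $\delta=d+\iota_h$. Then $\delta^2=L_h$, so
$\delta^2=0$ on $N$.

Let us compare the two differentials. Filter $H(N,\delta)$ by the largest degree
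occurring in a representative of a class. The top degree component of a
$\delta$-cocycle is a $d$-cocycle. If it equals $d\psi$ with $\psi\in N$
homogeneous, then subtracting $\delta\psi$ lowers the top degree. Thus the $q$th
factor of the filtration is a subquotient of $H^q_m$, and
\begin{equation}\label{eq:Compare}
\dim H(N,\delta)\le\dim H_m .
\end{equation}

Next, $\delta Q=h-\frac12[Q,Q]$. By (D1) and the relation $\theta(t)^2=0$,
\[
\pi(\delta Q)=h-\tfrac12[a+\theta(t)b,\,a+\theta(t)b]=0 .
\]
As $\delta$ is a derivation, $\pi\delta=0$ on $C$. Hence $\pi$ induces a linear
map $H(N,\delta)\to A_m$.

This map is surjective. The derivation $\partial$ commutes with $d$ and
$\iota_h$. By (D2), the subalgebra generated by
$\varphi,\partial\varphi,\partial^2\varphi,\dots$ is annihilated by $d$,
$\iota_h$, and $L_h$. Write $\varphi=\sum_\alpha f_\alpha x_{\alpha,1}$, where
the $f_\alpha$ have weight zero. Then $\partial^{k-1}\varphi$ is the sum of
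$k!\sum_\alpha f_\alpha x_{\alpha,k}$ and a polynomial in generators of weight
less than $k$. By (D3),
\[
\pi(\partial^{k-1}\varphi)=k!\,\gamma\,\theta_k+p_k(\theta_1,\dots,\theta_{k-1})
\]
for some polynomial $p_k$. Therefore, $\pi$ maps the above subalgebra onto $A$.
The claim follows from \eqref{eq:DimA} and \eqref{eq:Compare}.
\end{proof}

Write $Q_0=c+u$ and $Q_1=y+v$, where $c,y\in C\otimes\g_{\bar0}$ and
$u,v\in C\otimes\g_{\bar1}$.

\begin{lem}\label{lem:Cocycles}
The following cochains $\varphi$ satisfy {\rm(D2)} for every $h\in\g_{\bar0}$.
\begin{itemize}
\item[(i)] $\varphi=\partial f(u)$, where $f$ is a $\g_{\bar0}$-invariant
polynomial on $\g_{\bar1}$.
\item[(ii)] $\varphi=p(u,y)$, where $p$ is a $\g_{\bar0}$-invariant polynomial on
$\g_{\bar1}\times\g_{\bar0}$ which is linear in the second argument and satisfies
$p(a,[a,a'])=0$ for all $a,a'\in\g_{\bar1}$.
\end{itemize}
In case {\rm(i)} with $b$ odd, the scalar $\gamma$ in {\rm(D3)} is the derivative
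of $f$ at $a$ in the direction~$b$. In case {\rm(ii)} with $b$ even,
$\gamma=p(a,b)$.
\end{lem}

\begin{proof}
These cochains do not involve $c$, so $\iota_h\varphi=0$. By \eqref{eq:MC},
\[
du=-[c,u],\qquad dy=-[c,y]-[u,v].
\]
In $df(u)$ and $dp(u,y)$, the terms containing $c$ cancel by invariance. Hence
$df(u)=0$ and $dp(u,y)=-p(u,[u,v])=0$. The values of $\gamma$ follow from the
definition of~$\pi$.
\end{proof}

We write $\mathfrak{psq}(n)$ and $\mathfrak{spe}(n)$ for the superalgebras
denoted by $Q(n-1)$ and $P(n-1)$ in \cite{Kac1977}.

\begin{prop}\label{prop:ClassicalTypes}
Each of the superalgebras $\mathfrak{psl}(n|n)$ $(n\ge2)$,
$\mathfrak{psq}(n)$ and $\mathfrak{spe}(n)$ $(n\ge3)$,
$\mathfrak{osp}(2n+2|2n)$ $(n\ge1)$, and $D(2,1;\alpha)$ has a detecting triple.
\end{prop}

\begin{proof}
In the first three cases we apply Lemma~\ref{lem:Cocycles}(i).

The odd part of $\mathfrak{psl}(n|n)$ consists of block matrices
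$\left(\begin{smallmatrix}0&X\\ Y&0\end{smallmatrix}\right)$. Take $f=\tr XY$,
and let $a=b$ be the element with $X=Y=1$. The matrix $[a,a]$ is scalar, so it is
zero in $\g$. Here $\gamma=2n$.

The odd part of $\mathfrak{spe}(n)$ consists of the same block matrices with $X$
symmetric and $Y$ skew-symmetric, and $\g_{\bar0}=\mathfrak{sl}_n$. Take
$f=\det X$, and let $a=b$ be the element with $X=1$, $Y=0$. Then $[a,a]=0$ and
$\gamma=n$.

The odd part of $\mathfrak{psq}(n)$ is the space of traceless $n\times n$
matrices, and the bracket of two of them is $XY+YX$ modulo scalars. Take
$f=\tr X^2$. Let $a$ be the diagonal matrix whose entries are all the $n$th roots
of unity, and let $b=a^{-1}$. Both matrices are traceless, $[a,b]=0$ in $\g$,
$h$ is diagonal, and $\gamma=2n$.

In the last two cases we apply Lemma~\ref{lem:Cocycles}(ii).

Let $\g=\mathfrak{osp}(2n+2|2n)$. Then $\g_{\bar1}=V\otimes W$ and
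$\g_{\bar0}=\Lambda^2V\oplus S^2W$, where $V$ has an orthonormal basis
$e_1,\dots,e_{2n+2}$ and $W$ has a symplectic basis $w_1,\dots,w_{2n}$. For
$y\in\g_{\bar0}$, let $y_V$ be its component in $\Lambda^2V$. The formula
\[
p\Big(\sum_{s=1}^{2n}v_s\otimes w_s,\ y\Big)
=v_1\wedge\dots\wedge v_{2n}\wedge y_V\in\Lambda^{2n+2}V\simeq\CC
\]
defines an invariant polynomial. The $\Lambda^2V$-component of the bracket of
$\sum_sv_s\otimes w_s$ with any odd element lies in $\sum_sv_s\wedge V$, so $p$
satisfies the condition of the lemma. Put
\[
a=\sum_{s=1}^{2n}e_s\otimes w_s,\qquad b=e_{2n+1}\wedge e_{2n+2}.
\]
Then $[a,b]=0$ and $p(a,b)\ne0$. In the standard representation, $h$ annihilates
$e_{2n+1}$ and $e_{2n+2}$. On $W$ and on the span of $e_1,\dots,e_{2n}$, it acts
by multiples of the matrix of the symplectic form. Thus $\ad h$ is
diagonalizable.

Let $\g=D(2,1;\alpha)$. Then $\g_{\bar0}$ is the sum of three copies of
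$\mathfrak{sl}_2=S^2U$, and $\g_{\bar1}=U^{\otimes3}$, where $U$ has a basis
$e_+,e_-$ and a symplectic form $\omega$. The bracket of odd elements is
$\sum_i\sigma_i\mu_i$, where the $\sigma_i$ are nonzero scalars, $\mu_i$ takes
values in the $i$th copy of $\mathfrak{sl}_2$,
\[
\mu_1(u_1\otimes u_2\otimes u_3,\,v_1\otimes v_2\otimes v_3)
=\omega(u_2,v_2)\,\omega(u_3,v_3)\,u_1v_1,
\]
and $\mu_2$, $\mu_3$ are defined by permuting the factors. Let
$\langle\cdot,\cdot\rangle$ be the trace form on $\mathfrak{sl}_2$, and let
$h_1,h_2,h_3$ be the standard Cartan elements of the three copies.

For $a=e_+^{\otimes3}+e_-^{\otimes3}$ we have $\mu_i(a,a)=\kappa h_i$, with the
same $\kappa\ne0$ for all $i$. In particular, $\ad h$ is diagonalizable. The
invariant quartics on $U^{\otimes3}$ are the multiples of Cayley's
hyperdeterminant. The three quartics $\langle\mu_i(u,u),\mu_i(u,u)\rangle$ take
the same nonzero value at $a$, so they coincide. Differentiating, we see that
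$\langle\mu_i(u,u),\mu_i(u,v)\rangle$ does not depend on $i$.

Choose $(c_1,c_2,c_3)$ not proportional to $(1,1,1)$ such that
$\sum_ic_i\sigma_i=0$, and put
\[
p(u,(y_1,y_2,y_3))=\sum_ic_i\langle\mu_i(u,u),y_i\rangle .
\]
Then $p(u,[u,v])=0$. There exist scalars $\beta_i$ with $\sum_i\beta_i=0$ and
$\sum_ic_i\beta_i\ne0$. For $b=\sum_i\beta_ih_i$ we obtain $[a,b]=0$ and
$p(a,b)\ne0$.
\end{proof}

\begin{prop}\label{prop:CartanTypes}
Each of the superalgebras $H(n)$ $(n\ge4)$, $S(n)$ $(n\ge3)$, and
$\widetilde S(n)$ $(n\ge4$ even$)$ has a detecting triple.
\end{prop}

\begin{proof}
In all three cases we shall have $h=0$.

The superalgebra $H(n)$ is the space of elements of $\Lambda$ of degree less than
$n$, taken modulo constants, with the Poisson bracket such that
$\{\xi_i,\xi_j\}=\delta_{ij}$. Restoring the constants gives a central extension.
Its cocycle is a nonzero multiple of $f=\sum_ix_i^2$, where $x_i$ is the
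generator of weight zero corresponding to $\xi_i$. Take $\varphi=\partial f$ and
$a=b=\xi_1$. Then $[a,a]=0$ in $H(n)$ and $\pi(\varphi)=2\theta_1$.

For the other two series, let $\mu=1$ if $\g=S(n)$ and $\mu=1+\xi_1\cdots\xi_n$
if $\g=\widetilde S(n)$. For $f\in\Lambda$, denote by $\int f$ the coefficient of
$\xi_1\cdots\xi_n$ in $\mu f$. Then
\begin{equation}\label{eq:Special}
\g=\Big\{X\in W(n)\ \Big|\ \int X(f)=0\ \text{for all } f\in\Lambda\Big\}.
\end{equation}
Extend the integral to a left $C$-linear map $C\otimes\Lambda\to C$.

Consider the odd derivations $D=d+Q_0$ and $Y=Q_1$ of $C\otimes\Lambda$. By
\eqref{eq:MC}, $D^2=0$ and $[D,Y]=0$. Let $J$ be the matrix with the odd entries
$J_{ij}=\partial_i(D\xi_j)$. Since $[\partial_i,D]=\sum_kJ_{ik}\partial_k$, we
have
\[
DJ_{ij}=[\partial_i,D](D\xi_j)=\sum_kJ_{ik}J_{kj},
\]
i.e., $DJ=J^2$. Define a cochain of weight one by
\[
\varphi=\int\tr\big(J\,Y(J)\big).
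\]
This is a form of the standard Chern--Simons cocycle on vector fields. The matrix
$Y(J)$ has even entries, and $D(Y(J))=-Y(J^2)=J\,Y(J)-Y(J)J$. Therefore,
\[
D\tr\big(J\,Y(J)\big)=\tr\big(J\,Y(J)\,J\big)
=-\tr\big(J^2\,Y(J)\big)=-\tfrac13\,Y(\tr J^3).
\]
By \eqref{eq:Special}, the integral vanishes on the images of $Q_0$ and $Y$.
Hence $d\varphi=0$.

Now put
\[
a=\xi_1(\xi_2\partial_2-\xi_3\partial_3),\qquad
b=\xi_2\xi_3\cdots\xi_n\partial_1 .
\]
These vector fields have zero divergence, and $\mu a=a$, $\mu b=b$. So they belong
to $\g$. Evaluation on the generators $\xi_j$ shows $[a,a]=[a,b]=0$. The nonzero
entries of $\pi(J)$ are
\[
J_{12}=\xi_2,\qquad J_{13}=-\xi_3,\qquad J_{22}=-\xi_1,\qquad J_{33}=\xi_1 .
\]
This matrix is triangular, so only its diagonal contributes to the trace, and
\[
\pi(\varphi)=\int2\,\xi_1\,\theta_1\,b(\xi_1)=\pm2\theta_1 .
\]
Thus $(a,b,\varphi)$ is a detecting triple.
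\end{proof}

\section{Simple current conformal superalgebras}

By Kac's classification \cite{Kac1977}, a simple finite-dimensional Lie
superalgebra either has a nondegenerate Killing form, or is isomorphic to $W(n)$,
or is isomorphic to one of the superalgebras in Propositions
\ref{prop:ClassicalTypes} and \ref{prop:CartanTypes}. The first class consists of
simple Lie algebras, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(m|2n)$
with $m\ne2n+2$, $F(4)$, and $G(3)$.

\begin{thm}\label{thm:Main}
Let $\g$ be a simple finite-dimensional complex Lie superalgebra.
\begin{itemize}
\item[(i)] If the Killing form of $\g$ is nonzero or $\g\simeq W(n)$, then for all
$q\ge0$
\[
H^q(\g[t])\simeq H^q(\g),\qquad
H^q(\Cur\g)\simeq H^q(\g)\oplus H^{q+1}(\g).
\]
\item[(ii)] Otherwise, $\dim H_m\ge\rho(m)$ for all $m\ge0$. In this case
$H^q(\g[t])$ is infinite-dimensional for some $q$, and $H^\bullet(\Cur\g)$ is
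infinite-dimensional.
\end{itemize}
\end{thm}

\begin{proof}
A nonzero invariant form on a simple superalgebra is nondegenerate. Hence (i)
follows from Proposition~\ref{prop:Killing}, Theorem~\ref{thm:W}, and
\eqref{eq:Reduced}.

In case (ii), $\g$ has a detecting triple by Propositions
\ref{prop:ClassicalTypes} and \ref{prop:CartanTypes}, and the bound is given by
Proposition~\ref{prop:Bound}. In particular, $H^q_1\ne0$ for some $q$. By
Lemma~\ref{lem:Injective}, $H^q_m\ne0$ for this $q$ and all $m>0$.

Assume that $H^\bullet(\Cur\g)$ is finite-dimensional. By \eqref{eq:Reduced}, so
is the cokernel of $\partial$ on $H^\bullet(\g[t])$. The weights are nonnegative,
so $H^\bullet(\g[t])$ is then a finitely generated graded $\CC[\partial]$-module,
and the dimensions of the $H_m$ are bounded. This is impossible, since $\rho$ is
unbounded.
\end{proof}

\begin{cor}
For a simple finite-dimensional complex Lie superalgebra $\g$, the following
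conditions are equivalent:
\begin{itemize}
\item[(1)] $H^\bullet(\Cur\g)$ is finite-dimensional;
\item[(2)] every basic cohomology group $H^q(\g[t])$ is finite-dimensional;
\item[(3)] the restriction map $H^\bullet(\g[t])\to H^\bullet(\g)$ is an
isomorphism;
\item[(4)] $H^\bullet(\g,\g^*)=0$;
\item[(5)] the Killing form of $\g$ is nonzero or $\g\simeq W(n)$.
\end{itemize}
\end{cor}

\begin{proof}
If (5) fails, then so do (1)--(4), by Theorem~\ref{thm:Main}(ii) and
\eqref{eq:LowWeights}. If (5) holds, then $H_m=0$ for $m>0$, which gives (2)--(4).
In this case the total cohomology $H^\bullet(\g)$ is finite-dimensional. This is
obvious for Lie algebras; see \cite{FL,Fuks} for $\mathfrak{sl}(m|n)$,
$\mathfrak{osp}(m|2n)$, $W(n)$, and \cite{Gr} for $F(4)$, $G(3)$. Now (1) follows
from Theorem~\ref{thm:Main}(i).
\end{proof}

\begin{exmp}
The superalgebra $W(n)$ has the cohomology of the sphere $S^{2n-1}$
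\cite{FL,Fuks}. Hence for every $n\ge2$
\[
\dim H^q(\Cur W(n))=
\begin{cases}
1,& q=0,\ 2n-2,\ 2n-1,\\
0,& \text{otherwise}.
\end{cases}
\]
For its subalgebra $S(n)$, $n\ge3$, the cohomology of $\Cur S(n)$ is
infinite-dimensional.
\end{exmp}

\end{document}
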